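\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\SP}[2]{\langle\,#1\,|\,#2\,\rangle}
\newcommand{\ex}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\kn}[1]{\|#1\|_{\mathrm K}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
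\DeclareMathOperator{\spec}{spec}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Atoms and molecules in QED with pairs]{Existence of ground states of neutral atoms and molecules in relativistic QED:\\ The lattice theory with pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study neutral atoms and molecules with static nuclei in four-dimensional lattice quantum electrodynamics. Both the Dirac field and the Maxwell field are quantized, the volume is infinite, and the photon is massless. The lattice is the only regularization. For every electron mass and all sufficiently small values of the charge we prove that the bottom of the spectrum of the Hamiltonian is an eigenvalue. Its multiplicity is at most that of the Schr\"odinger ground state. It equals two for hydrogen, and one for helium and the hydrogen molecule. We also recover the Coulomb Schr\"odinger semigroup on the Bohr scale as the charge tends to zero.
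\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the existence of atoms in quantum electrodynamics (QED) when electron-positron pairs are taken into account. The model is given by the Euclidean action
\begin{equation}\label{action}
\frac12\sum_{p}(dA)_p^2+\sum_{X}\bar\psi(X)\,(D_{gA}\psi)(X)
\end{equation}
on $\ZZ^4$. Here $D_{gA}$ is the Wilson--Dirac operator of mass $m>0$, and $g^2/4\pi$ is the fine-structure constant. Nuclei enter as static sources in Gauss' law. No potential is added by hand, so the field $A$ is responsible for binding as well as for radiation and vacuum polarization. Our main result says that, for small $g$, the Hamiltonian of every neutral atom or molecule has a ground state.

In non-relativistic QED the existence of ground states without infra-red regularization was proved by Bach, Fr\"ohlich, and Sigal \cite{BFS} at small coupling, and by Griesemer, Lieb, and Loss \cite{GLL,LL} at all couplings. K\"onenberg, Matte, and Stockmeyer treated one relativistic electron, first in the semi-relativistic Pauli--Fierz model \cite{KMS1} and then in the no-pair model \cite{KMS2}; see \cite{KM} for the critical Coulomb coupling. The article \cite{KMS2} is our starting point. It identifies gauge invariance as the reason why no infra-red regularization is needed, and it contrasts this with the known result for a model with pairs.

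That result is due to Barbaroux, Dimassi, and Guillot \cite{BDG}; see also Takaesu \cite{Ta}. In these works the interaction is cut off in such a way that it acts in the free Fock space, which excludes a translation invariant interacting vacuum. Hainzl, Lewin, and S\'er\'e \cite{HLS} construct atoms together with the whole Dirac sea, but without photons and in the mean-field approximation. Dimock and Hurd \cite{DH} control the infra-red behavior of the effective photon interaction for a large fermion mass, without treating bound states. We are not aware of an earlier existence proof for an atom in a theory with massless photons and pairs interacting in all of space.

Three difficulties arise. First, the interaction is extensive. There is no free Fock space in which to work, so the pull-through formulas and photon number bounds of \cite{BFS,GLL,KMS2} are not available. Second, the binding energy is of order $g^4$, whereas the self-energy is of order $g^2$. Hence the field is not a small perturbation of an isolated level. Third, the self-interaction of an unbound electron decays like $t^{-2}$ in Euclidean time, which just fails to have the finite first moment needed for an eigenvalue. As in \cite{KMS2}, a change of gauge improves this decay, at the price of a growth in the electron positions.

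Some questions remain open. The lattice spacing is arbitrary in units of the Compton wave length, but our bound on $g$ depends on it and is not explicit. We do not treat ions or moving nuclei.

\smallskip
\noindent\emph{Organization of the article and remarks on the methods.}
Section~\ref{sec-model} contains the model and the results. In Section~\ref{sec-step} we write the electron propagator as a product of random operators, introduce two gauges, and state bounds on all cumulants in the interacting vacuum. Section~\ref{sec-res} provides a resummation scheme akin to the lace expansion \cite{BS}. In Section~\ref{sec-binding} we renormalize the energy and control the product up to times of order $g^{-4}$. The comparison with a free random walk used there follows an idea of \cite{BHK}. In Section~\ref{sec-ex} we pass to arbitrary times by a polymer expansion in time blocks. Such expansions were used for spin-boson models by De Roeck and Kupiainen \cite{DRK}. Combined with reflection positivity, ours shows that a correlation function is almost submultiplicative, and this forces an atom in its spectral measure. The cumulant bounds are proved in Section~\ref{sec-IR}. They build on the dynamical representation of convex gradient fields \cite{HS,NS,FS} and on the use of Calder\'on--Zygmund theory at small contrast \cite{CS}. Two appendices deal with the Dirac operator and with reflection positivity.

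\smallskip
\noindent\emph{Frequently used notation.}
We put $\jb{x}:=1+|x|$. For a finite set or tuple $B$ of integers, the \emph{hull} of $B$ is the interval $[\min B,\max B]$, and $\len B:=\max B-\min B+1$. The sum $\sum'_B$ runs over finite sets $B\subset\ZZ$ with $\min B=0$ and $|B|\ge2$. Joint cumulants are denoted by $\kappa$. Constants may depend on $m$ and on the nuclei, but not on $g$, which is always assumed to be small.

\section{Definition of the model and main results}\label{sec-model}

Sites are written as $X=(t,x)\in\ZZ\times\ZZ^3$. The field $A$ is a real function of the edges $\ell$, the field strength $F=dA$ is a function of the plaquettes $p$, and $\theta:=gA$. We write $F(\sigma):=\sum_p\sigma(p)F_p$, and similarly for $A$. Let $\gamma_0,\dots,\gamma_3$ be hermitian Euclidean Dirac matrices with $\gamma_0=\mathrm{diag}(1,1,-1,-1)$, and let $P^\pm_\mu:=(1\pm\gamma_\mu)/2$. The Wilson--Dirac operator is $D_\theta:=(m+4)(1-Q)$, where
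\begin{equation}\label{def-Q}
(Q\psi)(X):=\frac1{m+4}\sum_{\mu=0}^3\Big(P_\mu^+e^{i\theta_\mu(X-\hat\mu)}\psi(X-\hat\mu)+P_\mu^-e^{-i\theta_\mu(X)}\psi(X+\hat\mu)\Big).
\end{equation}
Each of the four summands is unitary. Thus $\|Q\|\le\vartheta:=4/(m+4)<1$, and $S:=D_\theta^{-1}$ exists for every $\theta$.

On a torus of even side length $L$, with fermions that are antiperiodic in time, the action \eqref{action} defines a normalized expectation. The field $A$ is integrated with Lebesgue measure modulo the closed forms for which $e^{igA}$ is a pure gauge. Since $\gamma_5Q\gamma_5=Q^*$ and $\|Q\|<1$, the fermion determinant is positive. So $F$ has a probability distribution $\mu_L$. We shall see that these distributions are tight for small $g$. Let $\mu$ be \emph{any} limit point as $L\to\infty$, with expectation $\EE$. All our estimates are uniform in this choice. The infinite volume expectation $\ex{\cdot}$ of a local gauge invariant observable is obtained by applying Wick's rule, with the contraction $S(X,Y)$ for $\psi(X)\bar\psi(Y)$, and then $\EE$.

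We fix finitely many nuclei with charges $Z_j\in\mathbb N$ at distinct points $R_j\in\RR^3$, and we put $N:=\sum_jZ_j$. Lengths in a molecule are of order $g^{-2}$, so the nuclei are placed at the sites $r_j:=\lfloor g^{-2}R_j\rfloor$. Their parallel transport over one time step is
$$
W_t:=\exp\Big(-i\sum_jZ_j\,\theta_0(t-1,r_j)\Big).
$$

We now recall the Osterwalder--Schrader construction of the Hamiltonian. Consider products of a factor $e^{iA(\sigma)}$, with $\sigma$ real and finitely supported, and a monomial in $\psi,\bar\psi$, all located in $\{t\le0\}$. Let $\mathcal E$ be the span of those products which are multiplied by $\exp(-i\sum_jZ_j\varphi(0,r_j))$ under the gauge transformations
$$
(\theta,\psi,\bar\psi)\longmapsto(\theta+d\varphi,\,e^{i\varphi}\psi,\,e^{-i\varphi}\bar\psi).
$$
This is Gauss' law. It fixes the number of electrons minus the number of positrons to be $N$, and leaves the numbers of pairs and photons free. Let $\Theta$ be the antilinear, order reversing reflection $t\mapsto1-t$, with $\Theta\bar\psi(t,x)=\gamma_0\psi(1-t,x)$ and $\Theta\psi(t,x)=\bar\psi(1-t,x)\gamma_0$. Denoting the translate of $\Psi$ by $n$ time units by $\Psi_{(n)}$, we set
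\begin{equation}\label{def-T}
\SP{\Phi}{\Psi}:=\ex{(\Theta\Phi)\,W_1\,\Psi},\qquad \cT\Psi:=W_0\,\Psi_{(-1)},\qquad\Phi,\Psi\in\mathcal E.
\end{equation}

\begin{proposition}\label{prop-RP}
The form in \eqref{def-T} is positive semi-definite, and $\cT$ induces a self-adjoint contraction on the associated Hilbert space $\mathcal H$.
\end{proposition}

\begin{proof}
This is the argument of \cite{OS}, which we recall in Appendix~\ref{app-RP}.
\end{proof}

The Hamiltonian of the molecule, with the vacuum energy subtracted, and its ground state energy are
$$
H:=-\log|\cT|,\qquad E:=\inf\spec H,
$$
where $H=+\infty$ on $\ker\cT$. We compare $H$ with the Schr\"odinger operator
\begin{equation}\label{def-h}
h:=\sum_{a=1}^N\Big(-\frac{\Delta_a}{2M}-\sum_j\frac{Z_j}{4\pi|x_a-R_j|}\Big)+\sum_{a<b}\frac1{4\pi|x_a-x_b|},\qquad
\frac1M:=\frac1{1+m}+\frac2{m(2+m)},
\end{equation}
in $L^2(\RR^3,\CC^2)^{\otimes N}$. Let $\sA$ be the projection onto the antisymmetric functions. By Zhislin's theorem \cite{Zh}, the bottom $E_0$ of the spectrum of $h$ in the range of $\sA$ is an isolated eigenvalue of finite multiplicity $\nu$. Its eigenfunctions are continuous and decay exponentially \cite{Si}.

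\begin{theorem}[\textbf{Existence of ground states}]\label{thm-ex}
For every $m>0$ and every choice of the nuclei there is $g_0>0$ such that, for $0<g\le g_0$, the number $E$ is an eigenvalue of $H$ of multiplicity at most $\nu$. The multiplicity is two for $N=1$ and one for $N=2$.
\end{theorem}

The next theorem identifies these states with the familiar ones. Let $f$ be a continuous, exponentially decaying, antisymmetric wave function. With the Coulomb gauge potential $A^C$ of Subsection~\ref{ssec-gauge} we define
\begin{equation}\label{def-Psi}
\Psi_f:=\frac{(1+m)^Ng^{3N}}{\sqrt{N!}}\sum_{\bx\in\ZZ^{3N}}\sum_{\varsigma\in\{1,2\}^N}f_\varsigma(g^2\bx)\,e^{ig(A-A^C)(\mathcal C_\bx)}\,\bar\psi_{\varsigma_1}(0,x_1)\cdots\bar\psi_{\varsigma_N}(0,x_N).
\end{equation}
Here $\mathcal C_\bx$ is a sum of lattice paths at time zero which end at $x_1,\dots,x_N$, with $Z_j$ of them starting at $r_j$. The phase is an $L^2(\mu)$-limit of phases allowed in $\mathcal E$, and $\|S\|\le1/m$. Hence $\Psi_f\in\mathcal H$.

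\begin{theorem}[\textbf{Schr\"odinger limit}]\label{thm-lim}
As $g\to0$, the following holds.

\noindent(i) For all $f,f'$ as above and $s>0$,
$$
\SP{\Psi_f}{e^{-sg^{-4}(H-E)}\Psi_{f'}}\longrightarrow\SP{f}{e^{-s(h-E_0)}f'}.
$$
(ii) There are ground states $\Phi_g$ of $H$ and normalized antisymmetric ground states $f_g$ of $h$ with $\|\Phi_g-\Psi_{f_g}\|\to0$.
\end{theorem}

Both theorems are proved in Subsection~\ref{ssec-proof}.

\section{One-step propagators and gauges}\label{sec-step}

\subsection{Quasi-local functions}
The \emph{slice} $t$ consists of the edges and plaquettes whose earliest vertex has time $t$. A \emph{variable} is a function $\phi(\theta)$ which, along with all its partial derivatives, is continuous in the product topology. It comes with a time $t(\phi)$ and finitely many \emph{centers} $x\in\ZZ^3$. Let $|\ell|_\phi$ be the distance from $\ell$ to the nearest of the points $(t(\phi),x)$. For a family $\mathcal F$ of variables we define
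\begin{equation}\label{fam}
\|\mathcal F\|:=\sum_{d\ge0}\frac{c^d}{d!}\sum_{s_1,\dots,s_d\in\ZZ}\;\sup_{\phi\in\mathcal F}\;\sum_{\ell_i\in\text{slice }t(\phi)+s_i}e^{c\max_i|\ell_i|_\phi}\,\|\partial_{\ell_1}\cdots\partial_{\ell_d}\phi\|_\infty ,
\end{equation}
with a small $c=c(m)>0$. This norm is subadditive under unions. By Leibniz' rule it is submultiplicative for products of variables with the same time, the centers being pooled. Let $S^{\ge t}$ be the inverse of the compression of $D_\theta$ to the times $\ge t$.

\begin{lemma}\label{le-S}
Attach the time and the position of $X$ to the matrix entries of $e^{3c|X-Y|}S(X,Y)$ and $e^{3c|X-Y|}S^{\ge t}(X,Y)$. Then the family of all these variables has finite norm. The norms of the families $\{\tr Q^n(X,X)\}_X$ decay exponentially in $n$. Finally, if $1<b<1+m$, then $|S((t,x),(t',x'))|\le C_b\,b^{-|t-t'|}$ for all $\theta$.
\end{lemma}

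The proof is given in Appendix~\ref{app-D}.

\subsection{Factorization of the propagator}
If $X$ has time $\ge t$ and $Y$ has time $<t$, then $D_\theta S=1$ gives
\begin{equation}\label{fact}
S(X,Y)=\sum_xS^{\ge t}(X,(t,x))\,e^{i\theta_0(t-1,x)}\,P_0^+S((t-1,x),Y).
\end{equation}
Hence the upper two spinor components are propagated from $t-1$ to $t$ by $(1+m)^{-1}K_t$, where
$$
K_t(x,y):=(1+m)\,P_0^+S^{\ge t}((t,x),(t,y))P_0^+\,e^{i\theta_0(t-1,y)}.
$$
For the whole molecule we put $\bK_t:=W_t\,K_t^{\otimes N}$. The entries of $\bK_t(\bx,\by)$ are variables with time $t$ and centers $x_a$, $r_j$. By Lemma~\ref{le-S},
\begin{equation}\label{K-norm}
\big\|\{e^{2c|\bx-\by|}\,\bK_t(\bx,\by)\}\big\|\le C .
\end{equation}
We often absorb powers of $\jb{\bx-\by}$ and of $|\ell|_\phi$ into these exponential weights without comment.

At $\theta=0$, $K_t$ is the convolution with a scalar kernel $k$. Its symbol is analytic and even, takes values in $(0,1)$ for $\xi\ne0$, and equals $1-\xi^2/2M+O(|\xi|^4)$ near zero; see Appendix~\ref{app-D}. Integration by parts in $\xi$ gives, for the convolution powers of $k$ and their finite differences,
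\begin{equation}\label{gauss}
|\nabla_x^i\nabla_t^jk^t(x)|\le C_{i,j,n}\,\jb{t}^{-(3+i+2j)/2}\,\big(1+|x|/\jb t^{1/2}\big)^{-n},\qquad i,j,n\ge0 .
\end{equation}
We put $\bk:=k^{\otimes N}$. For a constant field $\theta_\mu\equiv v_\mu$, gauge covariance yields
\begin{equation}\label{ward}
K_t(x,y)=\exp\Big(iv_0+i\sum_{\mu=1}^3v_\mu(x-y)_\mu\Big)\,k(x-y).
\end{equation}

\subsection{Two gauges}\label{ssec-gauge}
We fix the parameters
$$
\eta:=\frac1{100N},\qquad q:=\frac3{1+\eta},\qquad q':=\frac q{q-1}>\frac32,\qquad\rho:=g^{-40N}.
$$
In Section~\ref{sec-IR} we show that
\begin{equation}\label{var}
\EE F(\sigma)=0,\qquad\EE|F(\sigma)|^2\le2\|\sigma\|_2^2 .
\end{equation}
Thus $F(\sigma)$ is defined for all $\sigma\in\ell^2$. Let $V$ be the Green function of $-\Delta$ on $\ZZ^3$. We recall that $V(x)=(4\pi|x|)^{-1}+O(|x|^{-3})$ and $|\nabla^iV(x)|\le C\jb x^{-1-i}$. Let $F_t^{\rm m}=(F_{ij})$ and $F_t^{\rm e}=(F_{0i})$ be the magnetic and electric parts of $F$ in the slice $t$, viewed as forms on $\ZZ^3$.

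The \emph{Coulomb gauge} potential $A^C$ has the spatial part $d^*VF_t^{\rm m}$ and the temporal part $-d^*VF_t^{\rm e}$. The identities $dF_t^{\rm m}=0$ and $F^{\rm m}_{t+1}-F^{\rm m}_t=dF_t^{\rm e}$ show that $dA^C=F$ almost surely. For an edge $\ell$ at $(t,x)$ we have $A^C_\ell=F(\sigma^C_\ell)$. The \emph{profile} $\sigma_\ell^C$ lives in the slice $t$ and obeys $|\nabla^i\sigma_\ell^C(y)|\le C\jb{y-x}^{-2-i}$.

The second gauge is obtained by a Pauli--Fierz transformation which acts only on wave lengths larger than $\rho+|x|$. Let $\upsilon$ be smooth, equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. With the edge $\ell(t,i)$ from $(t,0)$ in the direction $i$, we set
$$
\chi(t,x):=\sum_{i=1}^3x_i\,F\Big(\upsilon\Big(\frac{|\cdot|}{\rho+|x|}\Big)\,\sigma^C_{\ell(t,i)}\Big).
$$
The \emph{dipole gauge} potential $A'$ is obtained from $A^C-d\chi$ by subtracting $A_0^C(t,0)$ from all temporal components in the slice $t$. Clearly $dA'=F$. We put $\theta^C:=gA^C$ and $\theta':=gA'$.

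\begin{lemma}\label{le-gauge}
Let $\ell$ be an edge at $(t,x)$. Then $A'_\ell=F(\sigma'_\ell)$ with a profile in the slice $t$, and
$$
\|\sigma_\ell^C\|_{q'}+\|\sigma'_\ell\|_{q'}\le C,\qquad\|\sigma'_\ell\|_{q/2}\le C(\rho+|x|)^{2\eta},\qquad\|(d\chi)_\ell\|_{L^2(\mu)}\le C\rho^{-1/2}.
$$
\end{lemma}

\begin{proof}
Put $R:=\rho+|x|$. If $\ell$ is spatial with direction $i$, the profile of $(d\chi)_\ell$ vanishes for $|y|\le R$, is bounded by $C|y|^{-2}$, and equals $\sigma^C_{\ell(t,i)}$ for $|y|\ge4R$. If $\ell$ is temporal, we use $F^{\rm m}_{t+1}-F^{\rm m}_t=dF^{\rm e}_t$ and sum by parts. The resulting profile vanishes for $|y|\le R$ and is bounded by $C|x||y|^{-3}$. This gives the last bound. For $|y|\ge4R$, the Coulomb profiles at $x$ and at $0$ differ by $O(R|y|^{-3})$. Therefore
$$
|\sigma'_\ell(y)|\le C\big(\jb y^{-2}+\jb{y-x}^{-2}\big)\min\{1,R/|y|\},
$$
which implies the other bounds, because $6/q-2=2\eta$.
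\end{proof}

Since $\sum_jZ_j=N$, the subtraction of $A_0^C(t,0)$ does not change $\bK_t$. This is where neutrality is essential. The remaining gauge transformation multiplies $\bK_t(\bx,\by)$ by a phase made of $O(\jb{\bx-\by})$ increments of $\chi$. Thus
\begin{equation}\label{CvsD}
\EE\,|\bK_t(\theta';\bx,\by)-\bK_t(\theta^C;\bx,\by)|\le C\rho^{-1/2}e^{-c|\bx-\by|}.
\end{equation}

\subsection{Cumulants}
Let $C_0(\ell,\ell')$ be the covariance of $A^C$ at $g=0$. For two temporal edges at $(t,x)$ and $(t',x')$ it equals $\delta_{tt'}V(x-x')$. It vanishes if exactly one edge is temporal. For spatial edges, its Fourier transform in space is the transverse projection times $e^{-\omega|t-t'|}/(2\sinh\omega)$, where $\cosh\omega=1+\sum_i(1-\cos\xi_i)$. A dyadic decomposition in $\xi$ shows that this spatial part $C^\perp$ satisfies
\begin{equation}\label{Cperp}
|C^\perp(X)|\le C\jb X^{-2},\qquad|\nabla C^\perp(X)|\le C\jb X^{-3},\qquad X\in\ZZ^4 .
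\end{equation}

\begin{proposition}[\textbf{Infra-red bounds}]\label{prop-IR}
Let $\|\mathcal F\|\le1$. There are symmetric, translation invariant functions $u,u^*$ such that the following holds for $n\ge1$ and all $\phi_0,\dots,\phi_n\in\mathcal F$ with times $\mathbf t=(t_0,\dots,t_n)$.

\noindent(a) If the variables are evaluated at $\theta^C$, or at $\theta'$, then
$$
|\kappa(\phi_0,\dots,\phi_n)|\le u(\mathbf t),\qquad\frac1{n!}\sum_{t_1,\dots,t_n}u(\mathbf t)\,(\len\mathbf t)^{1-3\eta}\le(Cg^2)^n .
$$
The same is true for variables depending on $N+1$ independent copies of $\theta^C$.

\noindent(b) If they are evaluated at $\theta'$, and $r$ is the largest modulus of their centers, then
$$
|\kappa(\phi_0,\dots,\phi_n)|\le(\rho+r)^{2\eta}\,u^*(\mathbf t),\qquad\frac1{n!}\sum_{t_1,\dots,t_n}u^*(\mathbf t)\,\len\mathbf t\le(Cg^2)^n .
$$
(c) For edges at $(t,x)$ and $(t',x')$ put $\varpi(\ell,\ell'):=\jb{t-t'}^{-9/8}\jb{x-x'}^{-3/4}$. If $\phi,\phi'$ are evaluated at $\theta^C$ and $\sum_\ell(\|\partial_\ell\phi\|_\infty+\|\partial_\ell\phi'\|_\infty)<\infty$, then
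$$
|\Cov(\phi,\phi')|\le Cg^2\sum_{\ell,\ell'}\|\partial_\ell\phi\|_{L^2(\mu)}\,\varpi(\ell,\ell')\,\|\partial_{\ell'}\phi'\|_{L^2(\mu)} .
$$
Moreover, $|\EE A^C_\ell A^C_{\ell'}-C_0(\ell,\ell')|\le Cg^2\varpi(\ell,\ell')$.
\end{proposition}

The proof is deferred to Section~\ref{sec-IR}. We also note that $\|\theta_\ell\|_{L^2(\mu)}\le Cg$ in both gauges, whence
\begin{equation}\label{mean}
\|\phi-\phi(0)\|_{L^2(\mu)}\le Cg\,\|\mathcal F\|,\qquad\phi\in\mathcal F .
\end{equation}

\section{Resummation of cumulant expansions}\label{sec-res}

Consider countably many objects $\beta$, each with a weight $a(\beta)\ge0$, a finite \emph{support} $s(\beta)\subset\RR$, and a \emph{shadow} $\bar s(\beta)\subset\RR$. The weight of a family of objects is the product of their weights. A finite family is \emph{anchored} at a finite set $J$ if it can be ordered such that the shadow of each member meets $J$ or the support of an earlier member. The following is the usual tree bound of cluster expansions.

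\begin{lemma}\label{le-anchor}
Suppose that $\sum_{\beta:\,t\in\bar s(\beta)}a(\beta)e^{|s(\beta)|}\le\delta\le1$ for all $t$. Then the total weight of the families anchored at $J$, including the empty one, is at most $e^{\delta|J|}$.
\end{lemma}

\begin{proof}
The members whose shadow meets $J$ form the first generation. The others are anchored at the union of the supports of the first generation. By induction on the number of generations, the total weight is at most $\prod_{\bar s(\beta)\cap J\ne\emptyset}(1+a(\beta)e^{\delta|s(\beta)|})\le e^{\delta|J|}$.
\end{proof}

Suppose that for every finite $B\subset\ZZ$ we are given a function $\kappa_B$ of pairs of indices, one pair for each $t\in B$, covariantly under translations. The associated \emph{chain} is defined by $G(0):=1$ and
\begin{equation}\label{chain}
G(n)(i_n,i_0):=\sum_{\pi}\sum_{i_1,\dots,i_{n-1}}\prod_{B\in\pi}\kappa_B\big((i_t,i_{t-1})_{t\in B}\big),
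\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,n\}$. The main example is $G(n)=\EE[\bK_n\cdots\bK_1]$, where $\kappa_B$ is the cumulant of the entries of $\bK_t$, $t\in B$. In that case $|\kappa_B|\le C^{|B|}u(B)\prod_{t\in B}e^{-2c|\bx_t-\bx_{t-1}|}$ for $|B|\ge2$. We regard a set $B$ as an object with support $B$ whose shadow is its hull. Two resummations will be used.

\smallskip
\noindent\emph{Resummation around a set $J$.} In a partition of $\{1,\dots,n\}\setminus J$, call the largest subfamily anchored at $J$ the \emph{core}. Every other set lies in one of the gaps left by $J$ and the core, and the partitions of the gaps are arbitrary. Summing over them puts a factor $G(l)$ into each gap of length $l$.

\smallskip
\noindent\emph{Skeletons.} Two disjoint sets \emph{cross} if each has a point in the hull of the other. A family which is connected under crossing is anchored at each of its members. Consider the component containing $n$ in a partition of $\{1,\dots,n\}$. No set $B$ outside this component has a point of the component in its hull. Indeed, each member of the component is either contained in the hull of $B$ or disjoint from it, since it would cross $B$ otherwise. Members of different kinds do not cross, and the member containing $n$ is of the second kind. Consequently
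\begin{equation}\label{dyson}
G(n)=\sum_{t=1}^n\Sigma(t)\,G(n-t),\qquad n\ge1 .
\end{equation}
Here $\Sigma(1)=\kappa_{\{1\}}$. For $t\ge2$, $\Sigma(t)$ is the sum over all \emph{skeletons}, that is, crossing-connected families of disjoint sets whose union has the hull $[1,t]$, with factors $G(l)$ in the gaps.

Suppose that a skeleton is bounded in some norm by $\prod_Ba(B)$, the gap factors being included in the weights. We have $t\le\sum_B\len B$. Anchoring the skeleton at the set $B$ selected from this sum, we obtain from Lemma~\ref{le-anchor}
\begin{equation}\label{skel}
\sum_{t\ge2}t\,\|\Sigma(t)\|\le\sum\nolimits'_B\len B\;a(B)\,e^{|B|},
\end{equation}
provided that the right side is at most $1$. If only $t\le n$ is summed, then only gaps $l<n$ and sets with $\len B\le n$ occur.

\section{Existence of binding}\label{sec-binding}

We fix $T\ge1$ and an even integer $\tau$ with $|\tau-Tg^{-4}|\le1$. In Subsections~\ref{ssec-free}--\ref{ssec-lim} constants may depend on $T$, and $o(1)$ refers to $g\to0$. By Proposition~\ref{prop-IR}(a), for every fixed $C$ and small $g$,
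\begin{equation}\label{small}
\sum\nolimits'_{\len B\le\tau}\len B\;C^{|B|}u(B)\le C'g^2\tau^{3\eta}\le g .
\end{equation}
For matrix-valued kernels on $\ZZ^{3N}$ we use the algebra norm
$$
\|O\|:=\sup_\bx\sum_\by|O(\bx,\by)|\,w(\bx-\by),\qquad w(\bx):=1+g^2|\bx| .
$$
For a continuous kernel $O$ on $\RR^{3N}$, let $[O]_g(\bx,\by)$ be the integral of $O(g^2\bx,\cdot)$ over the cube $g^2(\by+[0,1)^{3N})$.

\begin{proposition}\label{prop-bohr}
There is a real number $z=1+O(g)$ such that $G(t):=z^t\,\EE[\bK_t\cdots\bK_1]$, evaluated at $\theta'$, satisfies $\max_{t\le\tau}\|G(t)\|\le C$. If $t\le\tau$ and $g^4t\to s>0$, then $\|G(t)-[e^{-sh}]_g\|\to0$.
\end{proposition}

The proof occupies the next three subsections. We write $*$ for the convolution of sequences of kernels in time, and we put $G_0(t):=\bk^t$.

\subsection{Self-energy}\label{ssec-free}
We regard the nuclei together as particle $0$. An entry of $\bK_t$ is a product of $N+1$ variables, one for each particle. Let $\bK_t^\infty$ be obtained by evaluating these at independent copies of $\theta^C$. Let $\kappa_B^\infty$, $G^\infty$, $\Sigma^\infty$ be the corresponding objects of Section~\ref{sec-res}.

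The kernel $G^\infty(t)$ is a convolution kernel. It is even, because the spatial inversion acts trivially on the upper spinor components. The sum $\sum_\bx G^\infty(t,\bx)$ is a scalar, because the cubic rotations act irreducibly on the spin of each electron. This scalar is real. In fact, there is an antiunitary map of $\CC^4$ commuting with all $\gamma_\mu$. It transforms $D_\theta$ into $D_{-\theta}$, and in particular $\mu$ is even. By \eqref{dyson}, $\Sigma^\infty(t)$ has the same properties. Put $\hat\Sigma_t:=\sum_\bx\Sigma^\infty(t,\bx)$, and introduce the algebra norms
$$
\|O\|_{(s)}:=\sum_\bx|O(\bx)|\,(1+|\bx|/\sqrt s)^2,\qquad s\ge1,
$$
which decrease in $s$. We claim that for $1\le n\le\tau$ there is a real $z_n=1+O(g)$ with
\begin{equation}\label{ind1}
\sum_{t=1}^nz_n^t\hat\Sigma_t=1,\qquad\|z_n^tG^\infty(t)-\bk^t\|_{(t)}\le Cg\log\tau\le1,\quad1\le t\le n .
\end{equation}
For $n=1$ this follows from \eqref{mean}. Assume it for $n-1$; we use only the bound by $1$, so the constants do not grow. If $|z-z_{n-1}|\le1/n$, then $\|z^lG^\infty(l)\|_{(l)}\le C$ for $1\le l<n$. Hence \eqref{skel} and \eqref{small} give
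$$
\sum_{t=2}^nt\,\|z^t\Sigma^\infty(t)\|_{(t)}\le g .
$$
On this interval the polynomial $\sum_{t\le n}z^t\hat\Sigma_t$ has derivative $1+O(g)$, and at $z_{n-1}$ it equals $1+O(g/n)$. So it takes the value $1$ at some point $z_n$ of the interval, and this equation shows that $z_n=1+O(g)$.

Put $\Xi(t):=z_n^t\Sigma^\infty(t)-\delta_{t1}\bk$ for $1\le t\le n$. Then $\Xi$ is even in space, its total sum vanishes, and $\sum_{t,\by}(t+|\by|^2)|\Xi(t,\by)|\le Cg$. Therefore
$$
(G_0*\Xi)(l)=\sum_{t,\by}\Xi(t,\by)\Big[\tfrac12\,1_{t\le l}\big(\bk^{l-t}(\cdot-\by)+\bk^{l-t}(\cdot+\by)\big)-\bk^l\Big].
$$
Let $1\le l\le s\le n$. By \eqref{gauss}, the bracket has $\|\cdot\|_{(s)}$-norm at most $C(t+|\by|^2)/l$ if $t+|\by|^2\le l/2$. For the remaining values of $l$, whose number is at most $\min\{s,2(t+|\by|^2)\}$, its norm is at most $C(1+|\by|^2/s)$. Thus
\begin{equation}\label{Xi}
\sum_{l\le s}\|(G_0*\Xi)(l)\|_{(s)}\le Cg\log\tau .
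\end{equation}
The sequence $O(t)=z_n^tG^\infty(t)$ solves $O=G_0+G_0*\Xi*O$ for $t\le n$. Hence \eqref{Xi} implies \eqref{ind1}.

We choose $z:=z_\tau$. In the rest of the proof, $\bK_t$ and $\bK_t^\infty$ are multiplied by $z$. Since $\|\cdot\|\le C\|\cdot\|_{(\tau)}$, we then have $\|G^\infty(t)-\bk^t\|\le Cg\log\tau$ for $t\le\tau$.

\subsection{Interaction between different particles}
For a function $v\ge0$ on $\ZZ^{3N}$ we define the Kato norm
$$
\kn v:=\sup_\bx\sum_{t\le\tau}\sum_\by|\bk^t(\bx-\by)|\,w(\bx-\by)\,v(\by).
$$
For a sequence of kernels $\Delta$, we let $\kn\Delta$ be the Kato norm of $\bx\mapsto\sum_{t,\by}|\Delta(t;\bx,\by)|w(\bx-\by)$. It bounds the norm of the map
$$
\cV[\Delta]:O\longmapsto G_0*\Delta*O
$$
with respect to $\max_t\|O(t)\|$. Let $\mathsf r$ denote one of the differences $x_a-x_b$, $a<b$, or $x_a-r_j$. By \eqref{gauss},
\begin{equation}\label{kato}
\kn{\jb{\mathsf r}^{-b}}\le Cg^{2b-4},\qquad0\le b<2 .
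\end{equation}
The Kato norm is translation invariant. So \eqref{kato} also applies, up to the total weight of the majorants, to any term which is majorized by convolution kernels and a factor $\jb{x-x'}^{-b}$. Here $x,x'$ may be the positions of two different particles at any two times.

Put $\Delta:=\Sigma-\Sigma^\infty$. By \eqref{dyson},
\begin{equation}\label{volt}
G=G^\infty+G^\infty*\Delta*G,\qquad G=G_0+\cV[\Xi]G+\cV[\Delta]G .
\end{equation}
We argue by induction on $n\le\tau$. Assume that $\|G(t)\|\le C_*$ for $t<n$, with $C_*$ chosen below, and restrict all sequences to $t\le n$. The following estimates are uniform in $n$.

In the skeletons for $\Sigma$ we replace the gap factors $G$ by $G^\infty$ one at a time, from left to right. All factors to the left of a difference $G(l)-G^\infty(l)$ are then majorized by convolution kernels. By \eqref{volt}, the weighted row sums of this difference have Kato norm at most $Cl\kn\Delta$. The gap lengths add up to less than $t$. By \eqref{skel} and \eqref{small}, the total error is at most $Cg\kn\Delta$.

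Next we replace $\kappa_B$ by $\kappa_B^\infty$, again one set at a time, and anchor each skeleton at the set $B$ which carries $\kappa_B-\kappa_B^\infty$. By Lemma~\ref{le-anchor}, the rest of the skeleton contributes at most $C^{|B|}$, and at most $gC^{|B|}$ if it is non-empty. We call a contribution \emph{negligible} if its Kato norm is $o(1)$.

Sets with $|B|\ge4$ have total weight $O(g^6)$. They are negligible by \eqref{kato} with $b=0$. Up to translations there are $O(\tau^2)$ sets with $|B|\le3$. For these, \eqref{CvsD} allows us to replace $\theta'$ by $\theta^C$ with the negligible error $C\tau^2\rho^{-1/2}g^{-4}$.

We now use the formula of Leonov and Shiryaev \cite{LS}. It expresses a cumulant of products as a sum of products of cumulants of the factors. The sum runs over those partitions of the factors which connect all the products. Call a cumulant \emph{mixed} if it involves different particles. The partitions without a mixed cumulant add up to $\kappa^\infty_B$. Define the order of a partition as the sum of (size $-\,1$) over its classes. By Proposition~\ref{prop-IR}(a), the partitions of order at least three have total weight $O(g^6)$ and are negligible. Three cases remain.

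\smallskip
\noindent\emph{A mixed cumulant of three variables.} One of them, $\phi$, belongs to a different particle than each of the other two. The cumulant equals $\Cov(\phi,(\phi'-\EE\phi')(\phi''-\EE\phi''))$. By Proposition~\ref{prop-IR}(c), \eqref{mean}, and \eqref{kato} with $b=3/4$, each $B$ contributes $O(g^3g^{-5/2})$. The sets with $\len B\le g^{-1/8}$ thus contribute $O(g^{1/4})$. By Proposition~\ref{prop-IR}(a), the longer sets have total weight $o(g^4)$. So this case is negligible.

\smallskip
\noindent\emph{A mixed covariance and a second covariance.} Summed over its time difference, the mixed covariance contributes $O(g^2g^{-5/2})=O(g^{-1/2})$, by Proposition~\ref{prop-IR}(c). The second one gives a factor $O(g^2)$. This case is negligible as well.

\smallskip
\noindent\emph{A single mixed covariance.} Here the same estimate gives $O(g^{-1/2})$. We make the following changes. We drop the skeletons with further sets. We replace the expectations of the other variables by their values at $\theta=0$, the factor $z$ by $1$, and the gap factor $G^\infty(l)$ by $\bk^l$. We linearize the two variables in the covariance. Finally, we replace the covariance of $A^C$ by $C_0$. The error of each change obeys the previous estimate with an extra factor $O(g\log\tau)$, and is therefore negligible. For the linearization this follows from Proposition~\ref{prop-IR}(c) and
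$$
\|\partial_\ell\phi-\partial_\ell\phi(0)\|_{L^2(\mu)}\le Cg\sum_{\ell'}\|\partial_{\ell'}\partial_\ell\phi\|_\infty .
$$

\smallskip
Altogether $\kn\Delta\le Cg^{-1/2}+Cg\kn\Delta$. So the error $Cg\kn\Delta$ is negligible, too. Up to negligible terms, $\Delta(t)$ is thus given by one-photon exchange. In it, two variables $\phi,\phi'$ of different particles, whose times form the set $\{1,t\}$, are replaced by
\begin{equation}\label{ope}
g^2\sum_{\ell,\ell'}\partial_\ell\phi(0)\,C_0(\ell,\ell')\,\partial_{\ell'}\phi'(0),
\end{equation}
and all other factors are free.

Consider first the spatial edges in \eqref{ope}. They occur only for two electrons. Let $\phi=K_t(x,y)$ be the later variable, or either one if $t=1$. In $C^\perp$ we move the edge $\ell$ to $(t,y)$. By \eqref{Cperp}, the error has a factor $\jb t^{-3/2}$ and a spatial decay with $b=3/2$. Its Kato norm is $O(g)$. By \eqref{ward}, the sum over the edges $\ell$ of direction $\mu$ now yields the left factor $i(x-y)_\mu k(x-y)$, whose sum vanishes. Its convolution with $\bk^l$ obeys \eqref{gauss} with an extra factor $\jb l^{-1/2}$. Since $|C^\perp(t,x)|\le C\jb t^{-5/4}\jb x^{-3/4}$, this part contributes to $\cV[\Delta]$ a map of norm at most
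$$
Cg^2\sum_{l\le\tau}\jb l^{-1/2-3/8}=O(g^{3/2}).
$$

For temporal edges, $\ell$ and $\ell'$ lie in the same slice. So the term decays exponentially in $t$, and in the distances of $\ell,\ell'$ from the respective particles. We may replace the argument of $V$ by $\mathsf r$, with an error $Cg^2\kn{\jb{\mathsf r}^{-3/2}}=O(g)$. We arrive at
\begin{equation}\label{Delta0}
\cV[\Delta]=\cV[\Delta_0]+o(1),\qquad\Delta_0(t;\bx,\by):=g^2\sum_{\mathsf r}V(\mathsf r)\,\beta_{\mathsf r}(t,\bx-\by).
\end{equation}
The kernels $\beta_{\mathsf r}$ do not depend on $g$ and decay exponentially in both arguments. By \eqref{ward}, the total sum of $\beta_{\mathsf r}$ is $i\cdot i=-1$ for $\mathsf r=x_a-x_b$, and $i\cdot(-iZ_j)=Z_j$ for $\mathsf r=x_a-r_j$.

\subsection{The limit}\label{ssec-lim}
With respect to the norm $\max_te^{-bg^4t}\|O(t)\|$, the map $\cV[\Delta_0]$ is bounded by
$$
Cg^2\sum_l\jb l^{-1/2}e^{-bg^4l}\le\tfrac12,
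$$
if the constant $b$ is large. Hence $G_1:=\sum_j\cV[\Delta_0]^jG_0$ converges uniformly in $g$. Choose $C_*$ independent of $g$ with $C_*\ge\max_{t\le\tau}\|G_1(t)\|+1$. By \eqref{Xi}, \eqref{volt}, and \eqref{Delta0}, $\max_{t\le n}\|G(t)-G_1(t)\|=o(1)$. This closes the induction.

It remains to compare each term of $G_1$ with the corresponding term of the Dyson series of $e^{-sh}$, which converges by the same estimate. Let $v_\epsilon\in C_0^\infty(\RR^3)$ satisfy $0\le v_\epsilon\le(4\pi|x|)^{-1}$, with equality on the right for $\epsilon\le|x|\le1/\epsilon$. Replacing $g^2V(\mathsf r)$ by $g^4v_\epsilon(g^2\mathsf r)$ costs $O(\epsilon)+o(1)$ in Kato norm. The analogous replacement in the continuum costs $O(\epsilon)$.

The $j$-th term is now $g^{4j}$ times a sum of uniformly bounded kernels over $j$ ordered times. The part in which some free propagator has length less than $\epsilon'\tau$ is $O(\epsilon')$. In the rest, \eqref{gauss} and the smoothness of $v_\epsilon$ allow us to replace each $\beta_{\mathsf r}$ by its total sum. Moreover, $\|\bk^l-[e^{g^4l\sum_a\Delta_a/2M}]_g\|\to0$ uniformly for $\epsilon'\tau\le l\le\tau$. This follows from dominated convergence in Fourier space and \eqref{gauss}. What is left is a Riemann sum for the $j$-th Dyson term, and it converges uniformly in $\bx$. We let $g$, $\epsilon'$, and $\epsilon$ tend to zero, in this order. Proposition~\ref{prop-bohr} is proved. \qed

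\subsection{Relaxation of the Schr\"odinger semigroup}
Let $\Pi_0$ be the projection onto the antisymmetric ground states of $h$.

\begin{lemma}\label{le-relax}
As $T\to\infty$,
$$
\epsilon_T:=\frac1T+\sup_\bx\int\big|(e^{-T(h-E_0)}\sA-\Pi_0)(\bx,\by)\big|\,\big(1+\big||\bx|-|\by|\big|\big)\,d\by\longrightarrow0 .
$$
\end{lemma}

\begin{proof}
The potential is of Kato class. So $e^{-h}$ maps $L^2$ into $L^\infty$, and for $T\ge1$ the kernel of $e^{-Th}$ is continuous and bounded by $e^{CT-|\bx-\by|^2/CT}$ \cite{Si}. By the spectral gap, the operator in the lemma has norm $O(e^{-T/C})$ from $L^2$ to $L^\infty$. By the Cauchy--Schwarz inequality this controls the set of $\by$ within distance $T^2$ of a permutation of $\bx$. Outside this set we use the Gaussian bound and the exponential decay of the eigenfunctions.
\end{proof}

\section{Existence of ground states}\label{sec-ex}

We first choose $T$ large and then $g$ small, depending on $T$. Constants $C$ are now independent of $T$, unless they are written as $C_T$. In the norm of kernels we replace $w$ by the smaller weight $1+g^2||\bx|-|\by||$, so that $\sA$ is bounded. All variables are evaluated at $\theta'$. We put
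$$
z_T:=z\,e^{TE_0/\tau},\qquad\lambda:=(1+m)^{-N}z_T^{-1},\qquad G(t):=z_T^t\,\EE[\bK_t\cdots\bK_1].
$$
Let $f_1,\dots,f_\nu$ be an orthonormal basis of the range of $\Pi_0$. Let $\iota$ be the matrix with the columns $f_\alpha(g^2\,\cdot)$ on $\ZZ^{3N}$, and put $\iota':=(\iota^*\iota)^{-1}\iota^*$. Then $\iota'\iota=1$, $|\iota|\le C$, and $\sum_\bx|\iota'(\bx)|w(\bx)\le C$. Proposition~\ref{prop-bohr} and Lemma~\ref{le-relax} give
\begin{equation}\label{defect}
\|G(\tau)\sA-\iota\iota'\|\le C\epsilon_T,\qquad\max_{t\le\tau}\|G(t)\|\le C_T .
\end{equation}

\subsection{Correlation functions}
Let $\Phi,\Psi\in\mathcal E$. We apply Wick's rule to
$$
\SP{\Phi}{\cT^n\Psi}=\ex{(\Theta\Phi)_{(n)}\,W_{n+1}\cdots W_1\,\Psi}.
$$
Among the contractions between the two functionals, those running forward in time outnumber those running backward by $N$. So there are exactly $N$ of them or at least $N+2$. In the second case we use the last bound of Lemma~\ref{le-S}. In the first case we use \eqref{fact}. This gives
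\begin{equation}\label{corr}
\SP{\Phi}{\cT^n\Psi}=\lambda^n\,z_T^n\,\EE[\sL\,\bK_n\cdots\bK_1\,\sR]+O\big((1+m)^{-(N+1)n}\big).
\end{equation}
The antisymmetric column $\sR(\bx)$ depends only on $\Psi$ and has time $0$. The row $\sL(\bx)$ has time $n+1$ and is the translate of a row depending only on $\Phi$. Both have the centers $x_a,r_j$. By Lemma~\ref{le-S}, after multiplying $\Phi$ and $\Psi$ by small numbers,
\begin{equation}\label{data}
\|\{\sR(\bx)\}\|\le C,\qquad\|\{\sL(\bx)/\mathsf l(\bx)\}\|\le C,\qquad\text{for some }\mathsf l>0\text{ with }\sum_\bx\mathsf l(\bx)w(\bx)\le1 .
\end{equation}

Define $\Psi'_f$ by \eqref{def-Psi} with $A'$ in place of $A^C$. By Lemma~\ref{le-gauge},
$$
\|\Psi_f-\Psi'_f\|\le Cg^{-3N-2}\rho^{-1/2}\longrightarrow0 .
$$
For $\Phi=\Psi'_f$ and $\Psi=\Psi'_{f'}$, formula \eqref{corr} holds without remainder, with
$$
\sL=g^{6N}f(g^2\,\cdot)^*\,\bK_{n+1},\qquad\sR=\big((1+m)P_0^+S((0,\cdot),(0,\cdot))P_0^+\big)^{\otimes N}f'(g^2\,\cdot).
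$$
These satisfy \eqref{data} without rescaling. By \eqref{mean} and Appendix~\ref{app-D},
\begin{equation}\label{meanLR}
\sum_\bx|\EE\sL(\bx)-g^{6N}f(g^2\bx)^*|\to0,\qquad\sup_\bx|\EE\sR(\bx)-f'(g^2\bx)|\to0 .
\end{equation}

\subsection{Expansion in time blocks}
We let $\sL$ have $\nu$ rows and $\sR$ have $\nu$ columns, assume \eqref{data}, and study the $\nu\times\nu$ matrices
$$
\sfc(n):=z_T^{(n+1)\tau}\,\EE[\sL\,\bK_{(n+1)\tau}\cdots\bK_1\,\sR],\qquad n\ge0 .
$$
Block number $b$ consists of the times in $((b-1)\tau,b\tau]$. We assign to it the two \emph{sites} $b-1$ and $b$. The blocks $1,\dots,n+1$ are called inner. The two end blocks $0$ and $n+2$ contain only $\sR$ and $\sL$. Since $\bK_t$ commutes with $\sA$ and $\sA\sR=\sR$, we may insert $\sA$ at the right end of every inner block.

We expand in cumulants and call a set \emph{long} if it meets at least two blocks. We fix the long sets and sum over the other sets, block by block. An inner block which is not met by a long set yields $G(\tau)\sA$. We write this as $\iota\iota'$ plus a \emph{defect}.

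The objects of the new expansion are the long sets, the defects, and the two end blocks. The support of an object, and also its shadow, is the set of sites of the blocks which it meets. We group the objects into families connected through intersecting supports. Every maximal run of blocks met by objects has $\iota'$ or $\sL$ at its left end and $\iota$ or $\sR$ at its right end. So the sums over positions factorize over the connected families, and each run carries a pair of indices in $\{1,\dots,\nu\}$. We assign this pair to the first site of the run and put identity matrices at its other sites. Let $\hat\kappa_Y$ be the sum over the connected families whose supports have the union $Y$. Then $\sfc(n)$ has the form \eqref{chain} on the sites $-1,\dots,n+2$, with the tensors $\hat\kappa_Y$ and with the identity $\iota'\iota$ for singletons. Let $\sG(n)$ be the corresponding chain on $n$ sites without end blocks. In particular $\sG(0)=\sG(1)=1$.

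\begin{lemma}\label{le-polymer}
Fix $C_1\ge1$. There is a translation invariant function $\hat u$ with
$$
\sum\nolimits'_Y\len Y\;C_1^{|Y|}\,\hat u(Y)\le C\epsilon_T
$$
such that $|\hat\kappa_Y|\le\hat u(Y)$ if no end block is involved, and $|\hat\kappa_Y|\le C\epsilon_T^{-2}\hat u(Y)$ otherwise. The families which contain an end block and at least one long set or defect contribute at most $C\epsilon_T$ to $\sum_YC_1^{|Y|}\max|\hat\kappa_Y|$.
\end{lemma}

\begin{proof}
Suppose that the long sets meet an inner block in $J\ne\emptyset$. We resum around $J$ inside this block. By \eqref{small}, \eqref{defect}, and Lemma~\ref{le-anchor}, the sum of the absolute values over the core and over all positions is at most $C_T^{|J|}$. This includes the weights of the kernel norm. Hence a connected family is bounded by the product of the following weights: $C\epsilon_T$ for a defect, $C$ for an end block, and $C_T^{|B|}u(B)$ for a long set $B$.

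For any one of the long sets we may use Proposition~\ref{prop-IR}(b) instead of (a). Indeed,
$$
(\rho+r)^{2\eta}\le C\rho^{2\eta}\sum_{t\in B}w(\bx_t).
$$
A single factor $w(\bx_t)$ is bounded by $w$ at the left end of its run, times the weights of the kernels in between. It is absorbed by $\iota'$ or $\mathsf l$ and by the kernel norms. So this one set may be given the weight $C_T^{|B|}\rho^{2\eta}u^*(B)$. We define $\hat u(Y)$ by summing the best of these bounds over all connected families of long sets and defects with support $Y$, without exclusion rules. An end block is bounded by $C\epsilon_T^{-1}$ times the weight of a defect. This gives the asserted bounds on $\hat\kappa_Y$.

At most $\min\{2\len B,|B|\tau\}$ translates of a set $B$ are long and meet a given block. By Proposition~\ref{prop-IR}(a), the long sets at a given site therefore have total weight $O(g^2\tau^{3\eta})=o(1)$, even with an extra factor $C_T^{|B|}$. Thus Lemma~\ref{le-anchor} applies with $\delta=C\epsilon_T$. Anchoring at an end block gives the last assertion.

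Finally, $\len Y$ is at most the sum of the lengths of the supports. We anchor the family at the object selected from this sum. A defect contributes $C\epsilon_T$. The support of a long set has length at most $3+\len B/\tau$. Multiplied by the number of translates, this is at most $(6+|B|)\len B$. We give the selected set its second weight and obtain
$$
\rho^{2\eta}\sum\nolimits'_BC_T^{|B|}\,u^*(B)\len B\le C_T\,g^2\rho^{2\eta}=C_T\,g^{6/5}=o(1).\qedhere
$$
\end{proof}

As in the derivation of \eqref{dyson}, we split off the crossing components of the first and the last site. This gives
\begin{equation}\label{ends}
\sfc(n)=\sum_{a+b\le n}\Gamma_\sL(a)\,\sG(n-a-b)\,\Gamma_\sR(b)+\Gamma(n).
\end{equation}
Here $\Gamma_\sL(a)$ and $\Gamma_\sR(b)$ are sums over skeletons of lengths $a+2$ and $b+2$. They depend neither on $n$ nor on the opposite end. The term $\Gamma(n)$ collects the skeletons which contain both ends. Suppose that
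\begin{equation}\label{hyp}
0\le\zeta\le2,\qquad\|\zeta^t\sG(t)\|\le4\quad\text{for }t\le n .
\end{equation}
Then Lemmas~\ref{le-anchor} and~\ref{le-polymer}, with $C_1$ depending only on $\nu$, yield
\begin{equation}\label{Gamma}
\sum_{a\le n}\|\zeta^a\Gamma_\sL(a)-\delta_{a0}\,\EE\sL\,\iota\|+\sum_{b\le n}\|\zeta^b\Gamma_\sR(b)-\delta_{b0}\,\iota'\,\EE\sR\|+\|\zeta^n\Gamma(n)\|\le C\epsilon_T .
\end{equation}
If $n$ is even, we can also resum $\sG(n)$ around the half-integer point $(n+1)/2$. The empty core gives $\sG(n/2)^2$. Hence
\begin{equation}\label{half}
\zeta^n\,\|\sG(n)-\sG(n/2)^2\|\le C\epsilon_T .
\end{equation}
If \eqref{hyp} holds for all $n$, then $\zeta^n\Gamma(n)\to0$. Indeed, this quantity is bounded by a constant times the $(n+4)$-th term of a convergent series of the type \eqref{skel}.

\subsection{Proofs of the main theorems}\label{ssec-proof}

\begin{proof}[Proof of Theorem~\ref{thm-ex}]
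Put $\cX:=(\cT/\lambda)^\tau=\lambda^{-\tau}e^{-\tau H}\ge0$. We first choose $\sL$ and $\sR$ according to the vectors $\Psi'_{f_1},\dots,\Psi'_{f_\nu}$. Then
$$
\sfc(n)=\big(\SP{\Psi'_{f_\alpha}}{\cX^{n+1}\Psi'_{f_\beta}}\big)_{\alpha,\beta}=\int x^n\,d\varrho(x)
$$
with a positive matrix-valued measure $\varrho$ on $[0,\infty)$. In particular, $\|\sfc(n)\|$ is log-convex in $n$, and $\Lambda:=\lim\|\sfc(n)\|^{1/n}$ is the largest point in the support of $\varrho$.

By \eqref{meanLR}, the matrices $\EE\sL\,\iota$ and $\iota'\,\EE\sR$ are $1+o(1)$. So, under \eqref{hyp}, the relations \eqref{ends} and \eqref{Gamma} give
\begin{equation}\label{close}
\zeta^t\,\|\sG(t)-\sfc(t)\|\le C\epsilon_T,\qquad t\le n .
\end{equation}
In particular, $\sfc(0)$ and $\sfc(1)$ are $1+O(\epsilon_T)$. We claim that \eqref{hyp} holds whenever
\begin{equation}\label{hyp2}
0\le\zeta\le2,\qquad\zeta^t\|\sfc(t)\|\le2\quad\text{for }t\le n .
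\end{equation}
In fact, \eqref{hyp2} persists when $\zeta$ is decreased, and \eqref{hyp} is true at $\zeta=0$. As long as both hold, \eqref{close} improves the bound $4$ in \eqref{hyp} to $3$, if $T$ is large. The claim follows by continuity in $\zeta$.

Given $n\ge1$, choose $\zeta$ such that $\zeta^{2n}\|\sfc(2n)\|=1$. By log-convexity, $\zeta\le2$ and $\zeta^t\|\sfc(t)\|\le2$ for $t\le2n$. So \eqref{half} and \eqref{close} apply, and $1\le\zeta^{2n}\|\sfc(n)\|^2+C\epsilon_T$. This means that
$$
(1-C\epsilon_T)\,\|\sfc(2n)\|\le\|\sfc(n)\|^2,\qquad n\ge1 .
$$
Iterating along $n,2n,4n,\dots$ we find
\begin{equation}\label{atom}
\|\sfc(n)\|\ge(1-C\epsilon_T)\,\Lambda^n\quad\text{for }n\ge1,\qquad\text{hence}\qquad\|\varrho(\{\Lambda\})\|\ge1-C\epsilon_T>0 .
\end{equation}
Thus $\Lambda$ is an eigenvalue of $\cX$. Since $\Lambda\ge\|\sfc(1)\|/\|\sfc(0)\|$, we also see that $\Lambda=1+O(\epsilon_T)$.

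Next we show that $\Lambda$ is the top of the spectrum of $\cX$ in all of $\mathcal H$. For $\zeta=1/\Lambda$, condition \eqref{hyp2} holds for all $n$, and so does \eqref{hyp}. The chain $\sG$ does not depend on $\sL$ and $\sR$. We may therefore apply \eqref{corr}, \eqref{ends}, and \eqref{Gamma} to arbitrary $\Phi,\Psi\in\mathcal E$. They show that $\Lambda^{-n}\SP{\Phi}{\cX^{n+1}\Psi}$ is bounded in $n$. As $\mathcal E$ is dense, $\cX\le\Lambda$. Hence
\begin{equation}\label{E}
e^{-\tau E}=\lambda^\tau\Lambda,
\end{equation}
and $E$ is an eigenvalue of $H$.

Let $\Pi$ be the corresponding eigenprojection, and let $\sG_\infty$ be a limit point of the Ces\`aro means of $\Lambda^{-n}\sG(n)$. Taking Ces\`aro means in \eqref{ends}, we obtain
$$
\Lambda\,\SP{\Phi}{\Pi\,\Psi}=\Big(\sum_a\Lambda^{-a}\Gamma_\sL(a)\Big)\,\sG_\infty\,\Big(\sum_b\Lambda^{-b}\Gamma_\sR(b)\Big).
$$
The first factor is a row in $\CC^\nu$ depending only on $\Phi$. The last one is a column depending only on $\Psi$. So $\Pi$ has rank at most $\nu$.

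For $N=2$, the ground state of $h$ is the positive spatial ground state times the spin singlet, so $\nu=1$. For $N=1$ we have $\nu=2$. The rotations by $\pi$ about two coordinate axes through the nucleus then act unitarily on $\mathcal H$ and commute with $\cT$. They anticommute with each other, since the functionals in $\mathcal E$ are odd in the fermion fields. So the rank of $\Pi$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lim}]
Take $T>s$ and even integers $n\le\tau$ with $g^4n\to s$. We expand \eqref{corr} in cumulants and resum around the sets containing $\sL$ and $\sR$. By Proposition~\ref{prop-IR}(a), the terms in which one of these sets is not a singleton add up to $O(g^2)$. By \eqref{meanLR} and Proposition~\ref{prop-bohr},
$$
\lambda^{-n}\SP{\Psi'_f}{\cT^n\Psi'_{f'}}=\EE\sL\;G(n)\;\EE\sR+o(1)\longrightarrow\SP{f}{e^{-s(h-E_0)}f'} .
$$
The case $n=0$ gives $\SP{\Psi'_f}{\Psi'_{f'}}\to\SP f{f'}$. By \eqref{E}, $e^{-nE}=\lambda^n(1+O(\epsilon_T))$. By the spectral theorem, $e^{-n(H-E)}-e^{-sg^{-4}(H-E)}\to0$ in norm. Since $T$ can be taken arbitrarily large, (i) follows.

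By \eqref{atom}, there is a normalized $f$ in the range of $\Pi_0$ with $\|\Pi\Psi_f\|^2\ge1-C\epsilon_T$, while $\|\Psi_f\|=1+o(1)$. Again $T$ is arbitrary, and (ii) follows.
\end{proof}

\section{Infra-red bounds}\label{sec-IR}

Here we prove \eqref{var}, the tightness of $\mu_L$, and Proposition~\ref{prop-IR}. We work on the torus, with constants that do not depend on $L$.

\subsection{The effective action}
Let $\sP$ be the orthogonal projection onto the exact two-forms. We have $\det(1-Q)=\exp(-\sum_n\operatorname{Tr}Q^n/n)$. The terms with $n>\sqrt L$ add up to $O(L^4\vartheta^{\sqrt L})$, uniformly in $\theta$. The other terms contain only contractible loops, so they are functions of $F$. Hence the density of $\mu_L$ with respect to
$$
d\tilde\mu_L\propto e^{-\frac12\|F\|^2-U(F)}\,dF\quad\text{on }\operatorname{Ran}\sP,\qquad U:=\sum_XU_X,\quad U_X:=\sum_{1\le n\le\sqrt L}\frac1n\tr Q^n(X,X),
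$$
tends to $1$ uniformly. It suffices to study $\tilde\mu_L$.

We express the real, gauge invariant function $U_X$ in terms of $F$ by choosing a gauge centered at $X$. Let $X=0$; the other cases are translates. For $v\in[0,1]^3$, join $0$ to each $x\in\ZZ^3$ by a lattice path that follows the broken line $0\to\jb xv\to x$ at bounded distance. Choose the gauge in which $A$ vanishes on the time axis and has sum zero along each of these paths, at every time.

The paths of neighboring points stay at bounded distance from each other. So, for an edge $\ell$ at $(t,x)$, $A_\ell$ is a flux through a ribbon in the slice $t$ which runs along the broken line with bounded multiplicity. The broken line passes within a bounded distance of $y$ only for a set of $v$ of measure $O(\jb y^{-2}+\jb{y-x}^{-2})$. Averaging over $v$, we get a gauge $A_\ell=F(\sigma_\ell)$ with
\begin{equation}\label{loc-gauge}
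|\sigma_\ell(y)|\le C\big(\jb y^{-2}+\jb{y-x}^{-2}\big)\,1_{|y|\le C\jb x},\qquad\text{hence}\qquad\|\sigma_\ell\|_{q'}\le C .
\end{equation}
Inserting it into $U_X$ extends $U$ to all two-forms. By Lemma~\ref{le-S},
\begin{equation}\label{hess}
|U''(p,p')|\le Cg^2e^{-|p-p'|/C}.
\end{equation}
So the exponent of $\tilde\mu_L$ is uniformly convex, with Hessian at least $1/2$. The field $F$ has mean zero, because it is exact and its distribution is translation invariant. The Brascamp--Lieb inequality \cite{BL} bounds all absolute moments of $F(\sigma)$ by those of a Gaussian with variance $2\|\sigma\|_2^2$. This gives tightness, convergence of moments, and \eqref{var}.

\subsection{Vertices and lines}
Let $1_t$ be the restriction to the slice $t$. For $d\ge2$, consider the multilinear map
$$
(v_1,\dots,v_d)\longmapsto1_{s_0}\nabla D^dU(1_{s_1}v_1,\dots,1_{s_d}v_d)
$$
from $(\ell^q)^d$ to $\ell^{q/2}$. We claim that, uniformly in $F$, its norm has a translation invariant bound $b(\mathbf s)$ with
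\begin{equation}\label{vertex}
\sum_{s_1,\dots,s_d}b(\mathbf s)\,\len\mathbf s\le(d+1)!\,(Cg)^{d+1}.
\end{equation}
To see this, fix the time of $X$ and the positions of the differentiated edges $\ell_0,\dots,\ell_d$ relative to $X$. Let $R\ge1$ bound their distances from $X$. For $i\ge3$ we use $|v_i(\sigma_{\ell_i})|\le C\|v_i\|_q$. For $i=0,1,2$ we bound $|\sigma_{\ell_i}|$ by a constant on a ball of radius $CR$ around $X$. The inequalities of Young and H\"older then control the sum over the spatial position of $X$ by $CR^9\|v_1\|_q\|v_2\|_q$. Now \eqref{vertex} follows from Lemma~\ref{le-S} and the definition \eqref{fam}.

Next, let $\phi\in\mathcal F$ be evaluated at $\theta^C$ or $\theta'$. For the moment we set the edge variables and the profiles equal to zero outside a large box, so that $\phi$ is a function on the torus. This preserves all bounds. By Lemma~\ref{le-gauge}, $\nabla D^d\phi$ satisfies the analogue of \eqref{vertex} for every $d\ge0$, as a map into $\ell^{q'}$. In this case $t(\phi)$ is fixed and included in the length, and $s_0$ is summed. The majorant is the same for all $\phi\in\mathcal F$. In the dipole gauge the same holds with values in $\ell^{q/2}$, at the cost of a factor $(\rho+r)^{2\eta}$. Likewise, the form $D^d\phi$ is bounded with the total weight $d!\,(Cg)^d$.

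Given a continuous path $F(s)$, let $\cG(s,s')$, $s\ge s'$, be the solution of
$$
\partial_s\cG=-\big(1+\sP U''(F(s))\big)\cG,\qquad\cG(s',s')=\sP .
$$

\begin{lemma}\label{le-line}
For every path, $|\cG(s,s')(p,p')|\le Ce^{-(s-s')/2}\jb{p-p'}^{-4+\eta/2}$. The difference $\cG(s,s')-e^{-(s-s')}\sP$ obeys the same bound with an extra factor $g^2$.
\end{lemma}

\begin{proof}
Choose dual exponents $1<a<2<a'$ with $4/a-4/a'=4-\eta/2$. Let $\|O\|_*$ be the maximum of $\|O\|_{a\to a}$, $\|O\|_{a'\to a'}$, and
$$
\sup_{I,I'}\;\jb{\operatorname{dist}(I,I')}^{4-\eta/2}\,\|1_IO1_{I'}\|_{a\to a'},
$$
where $I,I'$ are sets of plaquettes. Then $\|OO'\|_*\le32\|O\|_*\|O'\|_*$. To see this, split the intermediate variable according to whether or not its distance from $I$ is at least $\operatorname{dist}(I,I')/2$.

The kernel of $\sP$ consists of second differences of the Green function of the torus. It is $O(\jb{p-p'}^{-4})$, its gradient is $O(\jb{p-p'}^{-5})$, and $\|\sP\|_{2\to2}=1$. By the Calder\'on--Zygmund theorem \cite{CW}, $\sP$ is bounded on $\ell^a$ and $\ell^{a'}$, uniformly in $L$. Young's inequality gives the off-diagonal bound. Thus $\|\sP\|_*\le C$, while $\|U''\|_*\le Cg^2$ by \eqref{hess}. Both assertions now follow from the Dyson series for $e^{s-s'}\cG(s,s')$.
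\end{proof}

Applying Young's inequality on $\ZZ^3$ and using $3/q=1+\eta$, we deduce
\begin{equation}\label{lines}
\begin{aligned}
\|1_t\,\cG(s,s')\,1_{t'}\|_{q'\to q}&\le Ce^{-(s-s')/2}\,\jb{t-t'}^{-2+5\eta/2},\\
\|1_t\,\cG(s,s')\,1_{t'}\|_{q/2\to q}&\le Ce^{-(s-s')/2}\,\jb{t-t'}^{-2-\eta/2}.
\end{aligned}
\end{equation}
The first bound is summable against $\jb{t-t'}^{1-3\eta}$, and the second one against $\jb{t-t'}$.

\subsection{A formula for the cumulants}
By multilinearity we may derive the formula for real $\phi_j$. For small $\mathbf z\in\RR^n$, consider the finite-dimensional diffusion
$$
dF=-\Big(F+\sP\nabla U(F)-\sum_{j=1}^nz_j\sP\nabla\phi_j(F)\Big)ds+\sqrt2\,\sP\,d\mathsf B
$$
on $\operatorname{Ran}\sP$. Here $\mathsf B$ is a Brownian motion and $F(0)$ has the distribution $\tilde\mu_L$. At $\mathbf z=0$ the process is stationary. By uniform convexity, the mean of $\phi_0(F(s))$ converges as $s\to\infty$ to the mean of $\phi_0$ under $\tilde\mu_L$ tilted by $e^{\sum z_j\phi_j}$. The derivative $\partial_{z_1}\cdots\partial_{z_n}$ of this limit at $\mathbf z=0$ is $\kappa(\phi_0,\dots,\phi_n)$.

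For $\emptyset\ne I\subset\{1,\dots,n\}$, let $v_I(s)$ be the mixed derivative of $F(s)$ in the $z_j$, $j\in I$, at $\mathbf z=0$. Differentiating the equation, we get
\begin{equation}\label{rec}
v_I(s)=\int_0^s\cG(s,s')\Big[\sum_{j\in I}\sum_{\pi\vdash I\setminus\{j\}}\nabla D^{|\pi|}\phi_j\big((v_J)_{J\in\pi}\big)-\sum_{\substack{\pi\vdash I\\|\pi|\ge2}}\nabla D^{|\pi|}U\big((v_J)_{J\in\pi}\big)\Big](s')\,ds',
\end{equation}
where $\pi\vdash I$ means that $\pi$ is a partition of $I$. The same recursion bounds every $\mathbf z$-derivative of $F(s)$ uniformly in $s$, for $\mathbf z$ near $0$. So we may interchange the derivatives with the limit and obtain
\begin{equation}\label{cum}
\kappa(\phi_0,\dots,\phi_n)=\lim_{s\to\infty}\EE\sum_{\pi\vdash\{1,\dots,n\}}D^{|\pi|}\phi_0(F(s))\big((v_J(s))_{J\in\pi}\big).
\end{equation}

\subsection{Derivation of the infra-red bounds}

\begin{proof}[Proof of Proposition~\ref{prop-IR}]
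Iterating \eqref{rec} in \eqref{cum} produces a finite sum over rooted trees. The root is $\phi_0$. There are $n$ labeled vertices $\phi_1,\dots,\phi_n$, and unlabeled vertices $U$ with at least two children each. Every line carries $\cG$. A tree has at least $n$ and fewer than $2n$ lines.

We decompose both ends of every line into slices and apply \eqref{vertex}, its analogues for the $\phi_j$, and \eqref{lines}. Each line maps the output of its lower vertex into $\ell^q$. We use the first bound in \eqref{lines} if this vertex is labeled, and the second one otherwise. Each integral over $s'$ gives a factor $2$. The result is a deterministic majorant which depends on the variables only through their times.

Now $\len\mathbf t$ is at most the sum of the lengths in time of all lines and vertices, and the power $1-3\eta$ is subadditive. After one line or vertex has been selected from this sum, the sum over all times factorizes along the tree. Each end of a line carries one factor $g$. A tree with $l$ lines therefore contributes at most
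$$
(Cg^2)^l\prod_{\text{vertices}}(\text{number of children})!
$$
to the weighted sum over times in (a). The product of the factorials counts the planar embeddings of the tree. There are at most $C^nn!$ planar trees with at most $2n$ vertices, $n$ of which are labeled. Since $l\ge n$, this proves the bound in (a). Independent copies are treated by taking direct sums.

For (b) we argue in the same way with the full weight $\len\mathbf t$. If the selected line starts at a labeled vertex, we estimate the output of that vertex in $\ell^{q/2}$ and use the second bound in \eqref{lines}. This costs a single factor $(\rho+r)^{2\eta}$.

For $n=1$, formula \eqref{cum} reads
$$
\Cov(\phi,\phi')=\lim_{s\to\infty}\int_0^s\EE\big[\nabla\phi(F(s))\cdot\cG(s,s')\nabla\phi'(F(s'))\big]\,ds' .
$$
Both statements in (c) follow from Lemma~\ref{le-line}, stationarity, the Cauchy--Schwarz inequality, and
$$
\sum_{y,y'}\frac{\jb{y-x}^{-2}\,\jb{y'-x'}^{-2}}{(\jb t+|y-y'|)^{4-\eta/2}}\le\frac{C\,\jb t^{-1+\eta/2}}{\jb t+|x-x'|}\le C\,\jb t^{-9/8}\jb{x-x'}^{-3/4}.
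$$

It remains to pass to $\mu$. We close $\mathcal F$ under time translations, which does not change its norm, and define $u$ and $u^*$ as the best possible bounds for $\mu$. Pick finitely many tuples $\mathbf t$ and, for each of them, variables which almost attain this bound. The estimates above apply to the corresponding finite sum. We let $L\to\infty$ and then remove the truncation, using \eqref{var} and dominated convergence. This proves (a) and (b). The same limits give (c).
\end{proof}

\appendix

\section{Estimates on functions of the Dirac operator}\label{app-D}

\begin{proof}[Proof of Lemma~\ref{le-S}]
The entries $Q^j(X,Y)$ are bounded by $\vartheta^j$ and vanish for $|X-Y|>j$. Hence they are bounded by $\vartheta^{j/2}\vartheta^{|X-Y|/2}$. The same is true for every compression of $Q$. There are $n^d$ ways to distribute $d$ derivatives over the factors of $Q^n$. A differentiated factor is bounded and supported on a single edge. Bounding the powers of $Q$ between these factors as above, we obtain a translation invariant majorant for $\partial_{\ell_1}\cdots\partial_{\ell_d}Q^n(X,Y)$. Its sum over the edges and over $Y$ is at most $C^{d+1}n^d\vartheta^{n/2}$. All these edges and $Y$ lie within distance $n$ of $X$. So the family $e^{3c|X-Y|}Q^n(X,Y)$ has norm at most $Ce^{(4+C)cn}\vartheta^{n/2}$, which decays exponentially if $c$ is small. The Neumann series gives the claim for $S$ and $S^{\ge t}$.

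After conjugation with $b^{\pm t}$, the temporal summand in \eqref{def-Q} has norm $b$ and the other summands are unchanged. Since $(3+b)/(m+4)<1$, the last assertion follows.
\end{proof}

At $\theta=0$, put $B:=1+m+\sum_{i=1}^3(1-\cos\xi_i)$ and define $\varepsilon(\xi)>0$ by
$$
2B\cosh\varepsilon=B^2+1+\sum_{i=1}^3\sin^2\xi_i .
$$
The symbol of $P_0^+SP_0^+$ is $(B-e^{i\xi_0})/(2B(\cosh\varepsilon-\cos\xi_0))$. At time difference $t\ge0$ this gives
$$
\frac{B-e^{-\varepsilon}}{2B\sinh\varepsilon}\;e^{-\varepsilon t}.
$$
So $k$ has the symbol $(1+m)e^{-\varepsilon}$. We have $e^\varepsilon\ge B$, with equality at $\xi=0$. Thus $\varepsilon$ has its only minimum at $\xi=0$, and an expansion gives $\varepsilon=\log(1+m)+\xi^2/2M+O(|\xi|^4)$. At $\xi=0$ the prefactor equals $(1+m)^{-1}$, as used in \eqref{meanLR}.

\section{Reflection positivity}\label{app-RP}

\begin{proof}[Proof of Proposition~\ref{prop-RP}]
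The observable $(\Theta\Phi)W_1\Psi$ is gauge invariant. On the torus we may therefore set $A=0$ on the temporal edges which cross the two reflection planes. Then $W_1=1$. The remaining gauge volume is handled by inserting $e^{-\epsilon\|A\|^2}$ and letting $\epsilon\to0$ in the normalized expectation.

The action consists of a part in one half of the torus, its reflection, and terms which cross the planes. Each crossing plaquette gives a factor $e^{-(A_\ell-\Theta A_\ell)^2/2}$, which is a positive definite kernel. The crossing fermion terms give $\exp(\sum_i(\Theta b_i)\,b_i)$. At the plane $t=1/2$, the $b_i$ are the components of $P_0^+\psi(0,x)$ and $\bar\psi(0,x)P_0^-$. At the other plane the opposite orientation is compensated by the antiperiodic boundary condition. Expanding these factors exhibits the expectation of $(\Theta\Psi)W_1\Psi$ as a superposition of absolute squares. By the Neumann series, the Wick contractions on the torus converge to those on $\ZZ^4$, uniformly in the field. So positivity passes to the limit.

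Translation invariance and $\Theta W_0=W_2$ show that $\cT$ is symmetric. Since $\|S\|\le1/m$, the sequence $\SP\Psi{\cT^n\Psi}$ is bounded for each $\Psi\in\mathcal E$. Iterating the Cauchy--Schwarz inequality gives $\|\cT\Psi\|\le\|\Psi\|$.
\end{proof}

\end{document}
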